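\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exponential approximation and exchangeable pairs]
{Exponential approximation and exchangeable pairs:
a short proof of the Fulman--Ross theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with smaller constants, of the exponential
approximation theorem of Fulman and Ross. The solution of the Stein equation
is written as an average of increments of the test function, and the bounds on
its derivatives are read off from this formula. We also give a short derivation
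of their application to $|\Tr(U)|^2$, for $U$ a Haar distributed unitary matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The aim of this note is to simplify the proof of a theorem of Fulman and Ross
\cite{FR}, which uses an exchangeable pair to bound the distance from a
nonnegative random variable to the exponential law. Most of their argument goes
into estimating the solution of the Stein equation
\begin{equation}\label{stein}
wf'(w)+(1-w)f(w)=h(w)-\IE h(Z),\qquad w\geq0,
\end{equation}
together with its first two derivatives. Here and throughout, $Z$ is exponential
with mean one. The obstacle is that \eqref{stein} is singular at $w=0$. We avoid
it by writing the solution as
\begin{equation}\label{sol}
f(w)=\IE\big[h(Vw)-h(Vw+Z)\big],
\end{equation}
where $V$ is uniform on $[0,1]$ and independent of $Z$. This expression has no
singularity, and it can be differentiated under the expectation.

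Errors are measured by the Kolmogorov distance
\[
d_K(W,Z)=\sup_{t\in\mathbb{R}}|\IP(W\leq t)-\IP(Z\leq t)|.
\]
We prove Theorem~1.1 of \cite{FR} in the following stronger form.

\begin{theorem}\label{main}
Let $W$ and $W'$ be nonnegative, square integrable random variables on one
probability space, having the same law. Suppose that
\begin{equation}\label{lin}
\IE[W'-W|\cF]=-a(W-1)+R,
\end{equation}
where $a>0$ and $\cF\supseteq\sigma(W)$ is a sigma-field. Then every $\delta>0$
satisfies
\begin{align*}
d_K(W,Z)&\leq\frac1\delta\,\IE\left|W-\frac{\IE[(W'-W)^2|\cF]}{2a}\right|\\
&\qquad+\frac{1}{\delta^2}\,\frac{\IE|W'-W|^3}{a}
+\frac2\delta\,\frac{\IE|R|}{a}+\frac\delta2 .
\end{align*}
\end{theorem}

\noindent{\it Remark:} In \cite{FR} the pair is assumed exchangeable, the
coefficients $1/\delta$, $1/\delta^2$, $2/\delta$ are replaced by
\[
\frac8\delta,\qquad \frac{5-6/e}{\delta}+\frac{3}{\delta^2},\qquad \frac8\delta,
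\]
and there is an additional term $2|\IE W-1|/\delta$. Their theorem therefore
follows from Theorem~\ref{main} term by term.

\medskip

To see what \eqref{sol} saves, consider the earlier treatments of \eqref{stein}.
Fulman and Ross reduce to the case $h'(0)=0$, compute $f''$ as a sum of terms with
denominators up to $w^3$, and control the cancellation through calculus
inequalities, separately for $w<1$ and $w\geq1$. The closest improvement, and the
shortest earlier route we know, is due to D\"obler \cite{Do}; see also
\cite[Section~3.1.2]{DGV}, and \cite{DP} for gamma approximation with
exchangeable pairs. He obtains the supremum norm bounds
\[
\norm{f}\leq\norm{h'},\qquad \norm{f'}\leq\norm{h'},\qquad
\norm{f''}\leq\tfrac23\norm{h'}+\tfrac23\norm{h''}.
\]
His method first establishes estimates for a general class of Stein equations,
and then uses them a second time after identifying $f'$ as the solution of the
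equation for another gamma law. Recently Bailly, Rapin, Swan and von Sachs
\cite{BRSS} and Rapin and Swan \cite{RS} derived sharp bounds from kernels built
out of derivatives of Mills ratios. The semigroup solution of Luk \cite{Lu} bounds
$f^{(k)}$ in terms of $h^{(k+1)}$, which is one derivative too many for
Theorem~\ref{main}. With \eqref{sol}, this whole step becomes the few lines of
Lemma~\ref{key}. That derivation is our contribution, and we claim no novelty for
the values of the constants in the lemma.

Section~\ref{general} contains the entire proof of Theorem~\ref{main} and relies
on no result from the literature. In Section~\ref{rmt} we recover the random
matrix application of \cite{FR} without using the heat kernel.

We end the introduction with the sources of the other ingredients. The
substitution $g(w)=wf(w)$ turns \eqref{stein} into $g'-g=h-\IE h(Z)$, the other
familiar Stein equation for the exponential law. Both equations are studied in
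\cite{CFR} and \cite{ES}, and for the second one see also \cite{Da} and \cite{PR}.
Formula \eqref{sol} comes from combining this substitution with the identity
$g(w)/w=\IE g'(Vw)$, valid when $g(0)=0$, which also underlies the equilibrium
coupling of Pek\"oz and R\"ollin \cite{PR}. The device of expanding an
antiderivative of $f$, so that equal laws can replace exchangeability, is
R\"ollin's \cite{Ro}. The final smoothing step is the standard one, used in
\cite{FR} with a different cutoff.

\section{The general bound}\label{general}

In this section we prove Theorem~\ref{main}, starting with a version for smooth
test functions. For a function $g$ on $[0,\infty)$ put $\norm{g}=\sup|g|$ and
$\osc(g)=\sup g-\inf g$. We abbreviate
\[
D=W'-W,\qquad S=W-\frac{\IE[D^2|\cF]}{2a}.
\]

\begin{theorem}\label{smooth}
Under the hypotheses of Theorem~\ref{main}, let $h$ be twice differentiable on
$[0,\infty)$ with $h'$ and $h''$ bounded. Then
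\[
|\IE h(W)-\IE h(Z)|\leq\frac{\osc(h')}{2}\,\IE|S|
+\frac{\osc(h'')}{18}\,\frac{\IE|D|^3}{a}+\norm{h'}\,\frac{\IE|R|}{a}.
\]
\end{theorem}

Since $\osc(g)\leq2\norm{g}$, this contains Theorem~2.1 of \cite{FR}. The proof
needs one lemma.

\begin{lemma}\label{key}
For $h$ as in Theorem~\ref{smooth}, the function $f$ defined by \eqref{sol} is
twice differentiable, solves \eqref{stein}, and satisfies
\[
\norm{f}\leq\norm{h'},\qquad \norm{f'}\leq\tfrac12\osc(h'),\qquad
\norm{f''}\leq\tfrac13\osc(h'').
\]
\end{lemma}

\begin{proof}
The first bound holds because $\IE Z=1$. As $h'$ and $h''$ are bounded, dominated
convergence gives
\[
f^{(k)}(w)=\IE\big[V^k\big(h^{(k)}(Vw)-h^{(k)}(Vw+Z)\big)\big],\qquad k=1,2,
\]
and the other two bounds follow from $\IE V^k=1/(k+1)$.

To check \eqref{stein}, let $G(x)=\IE h(x+Z)=e^x\int_x^\infty h(y)e^{-y}\,dy$.
Then $G'=G-h$, so
\begin{equation}\label{wf}
wf(w)=\int_0^w\big(h(x)-G(x)\big)\,dx=G(0)-G(w).
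\end{equation}
The left side of \eqref{stein} is thus $(wf)'-wf=-G'+G-G(0)=h-\IE h(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Let $F$ be an antiderivative of the bounded function $f$. Then $F(W)$ and $F(W')$
are integrable and have the same mean, so by Taylor's theorem
\[
0=\IE[Df(W)]+\tfrac12\IE[D^2f'(W)]+\rho,\qquad
|\rho|\leq\tfrac16\norm{f''}\,\IE|D|^3.
\]
After conditioning on $\cF$ and using \eqref{lin}, this reads
\[
0=a\,\IE\big[(1-W)f(W)+(W-S)f'(W)\big]+\IE[Rf(W)]+\rho.
\]
Hence, by \eqref{stein},
\begin{equation}\label{ident}
\IE h(W)-\IE h(Z)=\IE[Sf'(W)]-\frac{\rho}{a}-\frac{\IE[Rf(W)]}{a}.
\end{equation}
Now insert the three bounds of Lemma~\ref{key}.
\end{proof}

It remains to approximate indicators by smooth functions.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\psi(x)=1-x+\sin(2\pi x)/(2\pi)$ on $[0,1]$, extended by $1$ to the left and
by $0$ to the right. Then $\psi$ is $C^2$, with $-2\leq\psi'\leq0$,
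$|\psi''|\leq2\pi$ and $\int_0^1\psi=1/2$. For real $s$ put
$h_s(x)=\psi((x-s)/\delta)$. Since $4\pi<18$, Theorem~\ref{smooth} gives
\[
|\IE h_s(W)-\IE h_s(Z)|\leq
B:=\frac{\IE|S|}{\delta}+\frac{\IE|D|^3}{\delta^2a}+\frac{2\,\IE|R|}{\delta a}.
\]
For every real $t$ we have $h_{t-\delta}\leq\mathbf{1}_{(-\infty,t]}\leq h_t$, and
in each of these inequalities the difference of the two sides has Lebesgue
integral $\delta/2$. The density of $Z$ is at most $1$, so
\begin{align*}
\IP(W\leq t)&\leq\IE h_t(Z)+B\leq\IP(Z\leq t)+\delta/2+B,\\
\IP(W\leq t)&\geq\IE h_{t-\delta}(Z)-B\geq\IP(Z\leq t)-\delta/2-B.\qedhere
\end{align*}
\end{proof}

\section{Exponential approximation for $|\Tr(U)|^2$}\label{rmt}

This section applies Theorem~\ref{main} to the example of \cite{FR}, where the
bound $2^{9/4}/\sqrt n$ is proved for $n\geq8$.

\begin{theorem}\label{unitary}
If $n\geq2$, $U$ is Haar distributed on $U(n,\mathbb{C})$, and $W=|\Tr(U)|^2$, then
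$d_K(W,Z)\leq2/\sqrt n$.
\end{theorem}

Fulman and Ross construct $W'$ from the heat kernel; see \cite{Du} for further
use of diffusions in this setting. We instead multiply $U$ by a random matrix near
the identity, an idea that goes back to Stein \cite{St} and was developed by
Chatterjee and Meckes \cite{CM}.

Let $H$ be a Hermitian $n\times n$ matrix, independent of $U$, with independent
entries on and above the diagonal. The diagonal entries are uniform on $\{-1,1\}$
and the others are uniform on the unit circle. Then $\IE H=0$, and
$\IE[H_{jk}H_{lm}]$ is $1$ if $(l,m)=(k,j)$ and $0$ otherwise. Hence, for fixed
matrices $M$ and $N$,
\begin{equation}\label{cov}
\IE H^2=nI,\qquad \IE[\Tr(HM)\Tr(HN)]=\Tr(MN).
\end{equation}
For $\eps>0$ set $W'=|\Tr(e^{i\eps H}U)|^2$. By invariance of Haar measure, $W'$
has the same law as $W$. Write $p_k=\Tr(U^k)$. Below, $n$ is fixed and
$\eps\to0$. The $O(\cdot)$ terms are uniform in $H$ and $U$, since both matrices
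are bounded.

\begin{lemma}\label{cond}
We have $D=O(\eps)$, and
\begin{align*}
\IE[D|U]&=n\eps^2(1-W)+O(\eps^3),\\
\IE[D^2|U]&=2\eps^2\big(nW-\re(\bar p_1^{\,2}p_2)\big)+O(\eps^3).
\end{align*}
\end{lemma}

\begin{proof}
Put $X=\Tr(HU)$ and $Y=\Tr(H^2U)$. From
$\Tr(e^{i\eps H}U)=p_1+i\eps X-\eps^2Y/2+O(\eps^3)$ we get
\begin{align*}
D&=i\eps(\bar p_1X-p_1\bar X)+\eps^2\big(|X|^2-\re(\bar p_1Y)\big)+O(\eps^3),\\
D^2&=2\eps^2\big(W|X|^2-\re(\bar p_1^{\,2}X^2)\big)+O(\eps^3).
\end{align*}
Since $\bar X=\Tr(HU^*)$, it follows from $\IE H=0$ and \eqref{cov} that, given
$U$, the means of $X$, $|X|^2$, $X^2$ and $Y$ are $0$, $n$, $p_2$ and $np_1$
respectively. Substituting these proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unitary}]
Take $\cF=\sigma(U)$ and $a=n\eps^2$. By Lemma~\ref{cond}, both $R/a$ and
$|D|^3/a$ are $O(\eps)$, and
\begin{equation}\label{S}
S=\re(\bar p_1^{\,2}p_2)/n+O(\eps).
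\end{equation}
The functions $(p_1^2\pm p_2)/2$ are the characters of the symmetric and exterior
squares of $\mathbb{C}^n$. For $n\geq2$ these are inequivalent irreducible
representations, so the two characters are orthonormal and
$\IE|p_1|^4=\IE|p_2|^2=2$. By the Cauchy--Schwarz inequality,
$\IE|S|\leq2/n+O(\eps)$. Letting $\eps\to0$ in Theorem~\ref{main} yields
\[
d_K(W,Z)\leq\frac{2}{n\delta}+\frac\delta2,
\]
and we take $\delta=2/\sqrt n$.
\end{proof}

\noindent{\it Remarks:}
\begin{enumerate}
\item The same computation gives $d_K(W,Z)\leq\sqrt2/n$. Indeed, $h=h_s$ is
nonincreasing with values in $[0,1]$, so both $f$ and $h-G$ take values in
$[0,1]$. By \eqref{wf}, $wf'=(h-G)-f$, and therefore $|wf'(w)|\leq1$. Now
\eqref{ident} and \eqref{S}, with $\eps\to0$, show that
\[
|\IE h_s(W)-\IE h_s(Z)|\leq\frac{\IE|Wf'(W)\,p_2|}{n}
\leq\frac{\IE|p_2|}{n}\leq\frac{\sqrt2}{n}.
\]
Use this in place of $B$ in the proof of Theorem~\ref{main}, and let $\delta\to0$.

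\item Neither rate is optimal. By other methods, $\Tr(U)$ is known to approach a
complex normal super-exponentially fast in total variation \cite{JL}, \cite{CJL},
and such bounds pass to $|\Tr(U)|^2$.
\end{enumerate}

\end{document}
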